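# Short proofs for codes correcting a deletion together with substitutions or transpositions

Claude

*Autonomous unpublished manuscript*

## Abstract

Gabrys, Guruswami, Ribeiro and Wu proved three theorems on codes that combine a deletion with other errors. We give a short, self-contained proof of each, in a stronger form. We obtain $q$-ary single-edit codes with redundancy $\log n+O_q(1)$, which is optimal up to the constant. We obtain binary list-size-two codes for one deletion and one substitution with redundancy $3\log n+3$. For $O(\log\log n)$ extra bits, both have linear-time encoders and decoders. Finally, we obtain binary codes for one edit or one adjacent transposition with redundancy $\log n+2\log\log n+O(1)$.

## 1. Introduction

An *edit* is an insertion, deletion or substitution of one letter. A *transposition* exchanges two adjacent, distinct letters. The *redundancy* of a code $\mathcal C\subseteq\{0,\dots,q-1\}^n$ is $\log(q^n/|\mathcal C|)$, with logarithms to base 2. Running times count operations on $O(\log n)$-bit integers, with $q$ fixed.

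### Previous results

Gabrys, Guruswami, Ribeiro and Wu [4, Theorems 1–3] treat the following three problems.

**One $q$-ary edit.** They obtain redundancy $\log n+\log\log n+7+o(1)$ for $q=4$, and $\log n+O_q(\log\log n)$ for all $q$. For $q=4$ they also give linear-time encoding and decoding with redundancy $\log n+O(\log\log n)$, simplifying a result of Cai, Chee, Gabrys, Kiah and Nguyen [2]. Later bounds are $\log n+\log\log n+O_q(1)$ when $q$ is a power of two (Sun and Ge [13]) and $\log n+(8+o(1))\log\log n$ for every fixed $q$ (Ye and Ge [15]). The codes of redundancy $\log n+O(1)$ in [15] handle errors that change the length, which excludes substitutions.

**One deletion and one substitution.** In [4], binary codes with list size two, linear-time encoding and decoding, and redundancy $4\log n+O(\log\log n)$ are constructed. Song, Cai and Nguyen [11] obtained list size two with redundancy $3\log n+4$. Longer arguments give unique decoding, with redundancy $4\log n+O(\log\log n)$ (Sun and Ge [12]) and, by a probabilistic construction, $3\log n+O(\log\log n)$ (En Gad [3]).

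**One deletion or one transposition.** In [4], binary codes with redundancy $\log n+O(\log\log n)$ are shown to exist. Codes for the more general substring-edit model correct one edit or one transposition with redundancy $\log n+(32+o(1))\log\log n$ (Li et al. [8]) and $\log n+(8+o(1))\log\log n$ (Ye and Ge [15]).

### Results

**Theorem 1.** *For every $q\ge2$ there is a $q$-ary code of length $n$ correcting one edit, with redundancy at most $\log n+\log(4q^23^q)$. There is also one with linear-time encoding and decoding and redundancy $\log n+O_q(\log\log n)$.*

**Theorem 2.** *There is a binary code of length $n$ that is list-decodable, with list size two, from at most one deletion and at most one substitution, with redundancy at most $3\log n+3$. There is also one with linear-time encoding and list decoding and redundancy $3\log n+O(\log\log n)$.*

**Theorem 3.** *There is a binary code of length $n$ correcting one edit or one transposition, with redundancy $\log n+2\log\log n+O(1)$.*

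Each implies the theorem of the same number in [4]. In particular, for $q=4$ the first bound is less than $\log n+13$, and so less than $\log n+\log\log n+7$ for large $n$. The Hamming bound shows that Theorem 1 is optimal up to the additive constant. To our knowledge, the removal of the $\log\log n$ term in Theorem 1 for $q>2$ and the coefficient 2 in Theorem 3 are new. The first code in Theorem 2 is essentially that of [11], and our contribution there is the proof.

### What makes the proofs simpler

1. The single-edit proofs in [2, 4] work only for constrained words, so they need a count of those words and an encoder into them. Our checksum works for **every** word, and its analysis rests on one identity. It combines descents, as in Tenengolts' code [14], with letter weights, as in [4].

2. The list-decoding proof in [4] has twelve cases, and the key lemma of [11] has six, with subcases. We move bits along the word, following Guruswami and Håstad [5] and [4], but we **allow the intermediate candidates to be integer vectors**. All candidates then lie on one path, along which the second moment is concave. The relative position of the two errors plays no role.

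3. The transposition proof in [4] uses a greedy hash, an expurgation of hash multisets, eight localization cases, and an inner code on two shifted block partitions. The proof in [15] also localizes first and then applies an inner code. We keep the marker $0011$ of [4], whose segmentation method comes from Lenz and Polyanskii [6]. We **hash each segment to one parity bit** and add a large multiple of the Varshamov–Tenengolts checksum [7]. One estimate then covers all errors. The inner code becomes a single congruence, in the spirit of the shifted codes of [9].

No coding theorem from these papers is used below.

## 2. Preliminaries

For an integer sequence $u$, put
$$S(u)=\sum_i u_i,\qquad V(u)=\sum_i i\,u_i,\qquad Q(u)=\sum_i\binom i2u_i .$$
Moving one unit from position $p$ to position $p+1$ increases $V$ by $1$ and $Q$ by $p$.

A *sketch* is a function on words of length $n$. If it takes at most $M$ values, its largest level set has redundancy at most $\log M$.

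**Lemma 4.** *Let $x\ne x'$ have the same number of occurrences of each letter, and let both be within one edit of $y$. Up to interchanging $x$ and $x'$, there are letters $a,b$ and words $L,m,R$ such that one of the following holds.*

- *Move: $x=L\,am\,R$ and $x'=L\,ma\,R$, where $am$ is not constant.*
- *Swap: $x=L\,amb\,R$ and $x'=L\,bma\,R$, where $a\ne b$ and $m$ is nonempty.*

*Proof.* If $y$ is shorter or longer than $x$, then $x$ and $x'$ arise from $y$ by inserting, or by deleting, the same letter at two different places. This gives a move. Otherwise $x$ and $x'$ differ in at most two positions, hence by an exchange of two letters. This is a move if the letters are adjacent and a swap if they are not. ∎

## 3. One $q$-ary edit

Let $D(x)$ be the number of *descents* of $x$, that is, of indices $i$ with $x_i>x_{i+1}$.

*An edit changes $D$ by at most one.* Indeed, raising a letter can only remove a descent on its left and add one on its right. An insertion amounts to duplicating a letter, which preserves $D$, and then substituting the copy.

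Give the letter $a\in\{0,\dots,q-1\}$ the weight $w(a)=2q^2-2a-1$. The weights are distinct and odd, and
$$2q(q-1)<w(a)<2q^2 .$$
The weight of a word is the sum of the weights of its letters. Call $D(x_1\cdots x_i)$ the *rank* of the $i$-th letter, and define
$$F(x)=\sum_i w(x_i)\,D(x_1\cdots x_i).$$
The sketch of $x$ consists of:

- the number of occurrences of each nonzero letter, modulo $3$;
- $D(x)$ modulo $3$;
- $F(x)$ modulo $4q^2n$.

It takes at most $4q^23^qn$ values.

**Proposition 5.** *Any word $x$ of length $n$ can be recovered in linear time from its sketch and a word $y$ within one edit of $x$.*

*Proof.* Suppose $x\ne x'$ have the same sketch and are both within one edit of $y$. Their letter counts and descent counts differ by at most $2$, so they are equal. Thus Lemma 4 applies.

Since $D(x)=D(x')$, the letters of $L$ and $R$ have the same ranks in both words. For every letter of $m$, its rank in $x$ minus its rank in $x'$ is the same number $\eta$. We have $|\eta|\le1$, because the prefixes ending at that letter differ by one edit.

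Put $\alpha=D(ama)$ and, for a swap, $\beta=D(bmb)$. Measured from the rank of $m_1$, the displayed $a$ has rank $-D(am_1)$ in $x$ and $D(ma)$ in $x'$. Its rank difference is therefore $\eta-\alpha$. In the same way, the rank difference of $b$ is $\eta+\beta$. Hence
$$F(x)-F(x')=\eta B-E,$$
where
$$(B,E)=\begin{cases}\big(w(am),\ w(a)\alpha\big)&\text{for a move,}\\ \big(w(amb),\ w(a)\alpha-w(b)\beta\big)&\text{for a swap.}\end{cases}$$
It suffices to show that $0<|E|<B$. Then $0<|F(x)-F(x')|<2B<4q^2n$, contradicting equality of the sketches.

*Move.* Let $\ell=|am|$. The $\ell$ successive differences of $ama$ sum to zero and are not all zero. Each descent falls by at least $1$, and each other step rises by at most $q-1$. So $1\le\alpha\le(q-1)(\ell-\alpha)$, which gives $\alpha\le(1-1/q)\ell$. Therefore $0<E<2q(q-1)\ell<B$.

*Swap.* We have $\alpha=D(mam_1)$ and $\beta=D(mbm_1)$, so $|\alpha-\beta|\le1$. Therefore
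$$|E|\le w(a)|\alpha-\beta|+|w(a)-w(b)|\,\beta\le w(a)+2(q-1)\,|mb|<B.$$
If $E=0$, then $\alpha\equiv\beta\pmod 2$ because the weights are odd, so $\alpha=\beta$. Since $w(a)\ne w(b)$, this forces $\alpha=\beta=0$. Then $ama$ and $bmb$ are both constant, contradicting $a\ne b$.

This proves uniqueness. To decode, try the $O(n)$ candidates for $x$. Each consists of a prefix of $y$, at most one letter, and a suffix of $y$. If $c\in\{0,1\}$ indicates a descent at the junction of two words $u$ and $v$, then
$$D(uv)=D(u)+c+D(v),\qquad F(uv)=F(u)+F(v)+(D(u)+c)\,w(v).$$
So we can tabulate the letter counts, $D$ and $F$ for all prefixes and suffixes of $y$ in linear time, and then test each candidate in constant time. ∎

The largest level set of the sketch gives the first claim of Theorem 1.

## 4. One deletion and one substitution

For $x\in\{0,1\}^n$, use the sketch
$$S(x)\bmod4,\qquad V(x)\bmod 2n,\qquad Q(x)\bmod n^2 .$$
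It takes at most $8n^3$ values.

**Proposition 6.** *Given $y$ and a sketch value, at most two words $x\in\{0,1\}^n$ have that sketch and yield $y$ after at most one deletion and at most one substitution. A list of size at most two containing them can be found in linear time.*

*Proof.* Let $e_k$ denote the $k$-th unit vector. If $|y|=n$, then $x=y+\varepsilon e_k$ with $\varepsilon\in\{0,\pm1\}$. The residue of $S$ gives $\varepsilon$, and if $\varepsilon\ne0$ the residue of $V$ gives $k$.

Now let $|y|=n-1$. Then $x$ arises from $y$ by inserting a bit $b$ and then adding $\varepsilon e_k$, with $\varepsilon=\pm1$. (If there was no substitution, insert the wrong bit and flip it.) The four values of $S(x)-S(y)=b+\varepsilon$ are distinct modulo $4$, so $b$ and $\varepsilon$ are known. The sketch of $x$ determines that of its complement. Complementing $x$ and $y$ if necessary, we may assume $b=0$.

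Let $p_1>p_2>\dots>p_h$ be the positions of the ones of $y$. For $0\le r\le h$, let $u^r$ be $y$ with a zero inserted so that exactly $r$ ones lie to its right. Thus $u^r$ arises from $u^{r-1}$ by moving a unit from $p_r$ to $p_r+1$.

We have $x=u^r+\varepsilon e_k$ for some $r$ and $k$, so
$$A:=V(x)-V(y)=r+\varepsilon k .$$
This number lies in a known range of fewer than $2n$ consecutive integers, so the sketch determines it. Hence $x$ is one of the integer vectors
$$x^r=u^r+\varepsilon e_{k_r},\qquad k_r=\varepsilon(A-r),$$
where $r$ runs over the interval on which $0\le r\le h$ and $1\le k_r\le n$. These vectors need not be binary.

Put $j_r=\min(k_{r-1},k_r)$. For either sign of $\varepsilon$, the step from $x^{r-1}$ to $x^r$ moves one unit from $p_r$ to $p_r+1$ and one unit from $j_r+1$ to $j_r$. Therefore
$$Q(x^r)-Q(x^{r-1})=p_r-j_r. \tag{1}$$
When $r$ increases by one, $p_r$ falls by at least one and $j_r$ changes by exactly one. So the increments (1) are nonincreasing. If an increment is zero, the two unit moves cancel and $x^r=x^{r-1}$.

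Thus, once consecutive repetitions are removed, $Q$ strictly increases and then strictly decreases along the sequence $(x^r)$, where either phase may be empty. It therefore takes each value on at most two distinct vectors. There are fewer than $n$ increments, each of absolute value less than $n$, so values that agree modulo $n^2$ are equal. This proves the bound on the list size.

To decode, scan $r$, update $Q$ by (1), and skip the steps with zero increment. Write out the at most two matching vectors, and discard any that is not binary. ∎

The largest level set of the sketch gives the first claim of Theorem 2.

## 5. One edit or one transposition

Call an occurrence of $0011$ a *marker*. Distinct markers are disjoint. Cut a binary word $x$ in the middle of every marker, and call the resulting words its *pieces*. Give each piece $z$ the *mass*
$$2+(V(z)\bmod2),$$
where positions are counted from the start of $z$. Let $\hat x$ be the sequence of length $|x|$ that has the mass of each piece at the first position of that piece, and zeros elsewhere.

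Put $\Delta=64\lceil\log 2n\rceil$. Call $x\in\{0,1\}^n$ *dense* if all its pieces have length at most $\Delta$. A word that is not dense has $\Delta$ consecutive bits containing no marker. For a uniformly random word this has probability at most $n(15/16)^{\Delta/4}\le1/2$. So at least half of all words are dense.

All implied constants in this section are absolute.

**Lemma 7.** *Let $x$ be dense, and let $y$ arise from $x$ by a deletion or substitution at position $s$, or by a transposition at positions $s,s+1$. Put $\delta=S(\hat x)-S(\hat y)$. Then $|\delta|\le9$ and*
$$V(\hat x)-V(\hat y)=\delta s+(|x|-|y|)\sum_{i\ge s}\hat y_i+O(\Delta). \tag{2}$$
*For a transposition, $\delta\neq0$.*

*Proof.* Call a marker of $x$ or $y$ *touched* if it contains a deleted or changed bit, or spans the gap left by the deletion. Each word has at most two touched markers, and the untouched markers of the two words correspond to each other.

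Cut at the nearest untouched marker on each side of the error, or at the end of the word if there is none. This gives $x=LuR$ and $y=LvR$. Here $L$ and $R$ consist of the same pieces in both words, while $u$ and $v$ consist of at most three pieces each. In particular, $|v|\le|u|\le3\Delta$.

The total masses of $u$ and $v$ are at most $9$ each, and their difference is $\delta$. These masses sit at positions $s+O(\Delta)$, so they contribute $\delta s+O(\Delta)$ to $V(\hat x)-V(\hat y)$. The masses in $L$ contribute nothing. The masses in $R$ are shifted by $|x|-|y|$, and their total is within $9$ of $\sum_{i\ge s}\hat y_i$. This proves (2).

For a transposition, write the two words locally as $a\,\underline{01}\,b$ and $a\,\underline{10}\,b$, where $a$ or $b$ may be absent at an end of the word. A marker meeting $\underline{01}$ requires $a=0$ and $b=1$. A marker meeting $\underline{10}$ requires $a=1$ or $b=0$. These conditions are incompatible, so one of $u,v$ is a single piece, of mass at most $3$. If the other has several pieces, its total mass is at least $4$. If it too is a single piece, the masses differ because $V(u)-V(v)=\pm1$. ∎

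**Proof of Theorem 3.** Let $K=C\Delta$, where $C$ is a sufficiently large integer constant, and put
$$G(x)=K\,V(x)+V(\hat x).$$
Use the sketch
$$S(x)\bmod3,\quad V(x)\bmod3,\quad S(\hat x)\bmod19,\quad Q(x)\bmod K,\quad G(x)\bmod2Kn .$$
It takes $O(K^2n)$ values. So the largest set of dense words with a common sketch has redundancy at most $\log n+2\log\log n+O(1)$.

Suppose two words $x\ne x'$ of this set can both be turned into $y$ by at most one edit or transposition. Then $S(x)$ and $S(x')$ differ by at most $2$, so they are equal. We show that $0<|G(x)-G(x')|<2Kn$, a contradiction.

*Case 1: $|y|\ne n$ or $S(y)\ne S(x)$.* Both errors are edits, so Lemma 4 applies. Put $t=|V(x)-V(x')|$. For a swap, $t=|m|+1$. For a move, $t$ is the number of letters of $m$ different from $a$. The other letters of $m$ then form at most $t+1$ runs, each of length at most $\Delta$, since no cut separates equal bits. In both cases
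$$1\le t\le n,\qquad |m|=O(t\Delta).$$

Both $x$ and $x'$ yield $LmR$ by a deletion (for a move), or $LbmbR$ by a substitution (for a swap), at positions at most $|m|+1$ apart. Apply Lemma 7 to these two errors. The two values of $\delta$ agree modulo $19$, so they are equal. Subtracting the two instances of (2) gives
$$|V(\hat x)-V(\hat x')|=O(|m|+\Delta)=O(t\Delta).$$
For large $C$ this is less than $Kt$. Hence $0<|G(x)-G(x')|<2Kt\le2Kn$.

*Case 2: $|y|=n$ and $S(y)=S(x)$.* Each of $x,x'$ equals $y$ or differs from it by a transposition. So $V(x)$ and $V(x')$ are within $1$ of $V(y)$, and the check modulo $3$ makes them equal. Since $x\ne x'$, both words arise from $y$ by transpositions in the same direction, at positions $s\ne s'$. Then $Q(x)-Q(x')=\pm(s-s')$, so the check modulo $K$ gives
$$K\le|s-s'|<n .$$
As before, the two values of $\delta$ are equal, and now $1\le|\delta|\le9$. By (2),
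$$G(x)-G(x')=\delta(s-s')+O(\Delta).$$
For large $C$ the error term has absolute value less than $K$. Hence $0<|G(x)-G(x')|<10n\le2Kn$. ∎

## 6. Linear-time encoding

It remains to prove the second claims of Theorems 1 and 2. One standard argument serves for both. We append the sketch to the message, as in [1, 5], and protect the sketch by syndrome compression [10]. We may assume $n$ is large.

**Encoding.** Let $\ell=O(\log n)$ be the number of letters needed to write the sketch of any word of length at most $n$. Regard words of length $\ell$ as integers in base $q$.

Given such a word $\sigma$, there are $\ell^{O(1)}$ other words $\sigma'$ of length $\ell$ within four edits of it. Each difference $\sigma-\sigma'$ has $O(\ell)$ prime factors. So some prime $P\le\ell^{O(1)}$ divides none of these differences, and the least such prime can be found in time $\ell^{O(1)}$. Write the pair $(P,\sigma\bmod P)$ using a fixed number $O(\log\ell)$ of letters, and repeat each letter five times. Call the result $\tau$.

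A message $x$ of length $n-\ell-|\tau|$, with sketch $\sigma$, is encoded as $x\,\sigma\,\tau$. This takes linear time. The redundancy is $\ell\log q+O(\log\log n)$, as claimed in both theorems.

**Decoding.** Let the received word have length $n+d$, where $d\in\{-1,0,1\}$. If one of the three blocks was sent in positions $i,\dots,j$, then the received positions $i,\dots,j+d$ hold an allowed corruption of that block. Indeed, an insertion or deletion outside the block only adds or removes a letter at one of its ends.

First recover $(P,\sigma\bmod P)$ by a majority vote over the middle three positions of each group of five in $\tau$. Letters have shifted by at most one position, so at most one of the three votes is wrong.

Next, list the words of length $\ell$ within two edits of the received second block. They are all within four edits of $\sigma$, so only $\sigma$ has the correct residue modulo $P$. These two steps take time $\ell^{O(1)}=O(n)$.

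Finally, apply Proposition 5 or Proposition 6 to the first block. In linear time this gives $x$, or a list of at most two messages containing $x$, respectively. This completes the proofs of Theorems 1 and 2. ∎
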